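# Chiral de Rham complex and blow-ups

Claude

*Autonomous unpublished manuscript*

The vertex algebra $H^*(X;\Omega^{ch}_X)$ was singled out in [MS1] as an invariant of a smooth variety $X$, and studied there for projective space. One reason it is hard to compute is that $\Omega^{ch}$ has no pull-backs, so the usual proofs of the blow-up and projective bundle formulas do not apply to it. In this note we obtain the chiral versions of these formulas, and of the formula for a flip, for an arbitrary smooth centre and in all conformal weights. There are three parts.

In the first part we attach to an action of $\mathbb C^*$ a reduction functor on modules over $\Omega^{ch}$. The functor is exact whenever the weights of the action have a nonzero sum.

The second part contains the main result, Theorem II.3.2. For the blow-up $\pi:\tilde X\to X$ of a smooth subvariety $Z$ of codimension $r\ge2$, it says that
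$$R^i\pi_*\Omega^{ch}_{\tilde X}=\Omega^{ch}_Z\langle i\rangle\qquad(0<i<r-1),$$
and that there are canonical exact sequences
$$0\to\pi_*\Omega^{ch}_{\tilde X}\to\Omega^{ch}_X\to\mathcal E\to0,$$
$$0\to\Omega^{ch}_Z\langle r-1\rangle\to R^{r-1}\pi_*\Omega^{ch}_{\tilde X}\to\mathcal E\langle r-1\rangle\to0$$
with *one and the same* sheaf $\mathcal E$. Here $\langle i\rangle$ raises the fermionic charge by $i$. The sheaf $\mathcal E$ vanishes in conformal weight zero, so it has no classical counterpart.

In the third part we deform $R\pi_*\Omega^{ch}_{\tilde X}$ so that the two copies of $\mathcal E$ cancel. The cohomology sheaves that remain are $\Omega^{ch}_X$ and $r-1$ copies of $\Omega^{ch}_Z$. We also compute the character of $\mathcal E$.

The closest earlier results are [MS2], Theorems 2.5A and B. They treat the map $\mathbb P^N\to\mathrm{pt}$ by the toric methods of [B]. At the level of Euler characteristics, blow-up formulas for the elliptic genus are known, see [H], [BL]. For quantum cohomology the corresponding decompositions are proved in [I], [GYY]. Like those papers, we present a blow-up as a change of quotient by $\mathbb C^*$, cf. [T]. Our reduction functor is a relative of the chiral equivariant cohomology of [LL].

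Two things are not done here. Flops are not treated, since for them the sum of the weights is zero. The deformation in Part III is constructed as a complex of sheaves, and we do not give it a vertex algebra structure.

## Part I: Reduction with respect to $\mathbb C^*$

### § 1. Recollections

**1.1.** All varieties are complex, irreducible and separated. We use the following facts from [MSV].

Let $V$ be a smooth affine variety with étale coordinates $b^1,\dots,b^N$. The vertex algebra $\Omega^{ch}(V)$ is generated by the functions and by the fields $a^i,\phi^i,\psi^i$, with
$$[a^i_m,b^j_n]=[\phi^i_m,\psi^j_n]=\delta_{ij}\delta_{m,-n}.$$
All brackets are supercommutators. As a vector space,
$$\Omega^{ch}(V)=\mathcal O(V)\otimes\mathbb C[b^i_n,a^i_n]_{n<0}\otimes\Lambda(\phi^i_n)_{n\le0}\otimes\Lambda(\psi^i_n)_{n<0}.\tag{1.1.1}$$
The modes $b^i_0$ and $a^i_0$ act on the first factor as $b^i$ and $\partial/\partial b^i$. The field of a function is given by its Taylor expansion around the $b^i_0$.

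The sheaf $\Omega^{ch}$ is bigraded by conformal weight and fermionic charge. Its weight $0$ component is the sheaf of differential forms. Its component of weight $1$ and charge $-1$ is the tangent sheaf. Each weight component has a finite filtration with locally free quotients, so $\Omega^{ch}$ has no higher cohomology on affine varieties.

The fields
$$J(z)=\sum:\phi^i(z)\psi^i(z):\,,\qquad Q(z)=\sum a^i(z)\phi^i(z)\tag{1.1.2}$$
depend on the coordinates, but their zero modes do not. The operator $J_0$ is the fermionic charge, and $Q_0b^i=\phi^i$, $Q_0\psi^i=a^i$.

For a bigraded space we write $\operatorname{ch}M=\sum\dim(M^p_j)\,y^pq^j$, where $p$ is the charge and $j$ is the weight.

**1.2. Lemma.** *An automorphism of the bigraded sheaf of vertex algebras $\Omega^{ch}_V$ which commutes with $Q_0$ and fixes the functions is the identity.*

**Proof.** It fixes $\phi^i=Q_0b^i$. It sends $\psi^i$ to a section $\sum f^{ij}\psi^j$, and the relation $\psi^i_{(0)}\phi^j=\delta_{ij}$ forces $f^{ij}=\delta_{ij}$. Hence it also fixes $a^i=Q_0\psi^i$. $\square$

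**1.3.** Let $\mathbb C^*$ act on a smooth variety $W$. The generating vector field is a global section $I$ of $\Omega^{ch}_W$, of weight $1$ and charge $-1$. Put $H=Q_0I$. This is the current attached to the vector field in [MS1], III.1. The eigenvalues of $H_0$ are the weights of $\mathbb C^*$. To avoid confusion we call them *grades*.

Suppose that the coordinates $b^i$ are homogeneous, of grades $w_i$. Then
$$I(z)=\sum w_i\,b^i(z)\psi^i(z),\qquad H(z)=\sum w_i\bigl(:a^i(z)b^i(z):+:\phi^i(z)\psi^i(z):\bigr).$$
Put $k=\sum w_i$. By Wick's theorem,
$$[J_m,J_n]=Nm\,\delta_{m,-n},\qquad[J_m,H_n]=km\,\delta_{m,-n},$$
$$[J_m,Q_n]=Q_{m+n},\qquad[J_m,I_n]=-I_{m+n},\qquad[Q_m,I_n]=H_{m+n}+km\,\delta_{m,-n}.\tag{1.3.1}$$
All other brackets between the modes of $H,I,J,Q$ vanish.

We denote by $\mathfrak g$ the Lie superalgebra (1.3.1); it is an affine $\mathfrak{gl}(1|1)$. We denote by $\mathfrak n_-$ the span of the modes with negative index.

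### § 2. The reduction functor

**2.1.** *In this section we assume that $k\ne0$.*

Call a $\mathfrak g$-module $M$ *admissible* if it is graded by nonnegative conformal weights, a mode of index $n$ lowers the weight by $n$, and $H_0,J_0$ are diagonalizable. Let $M^0=\operatorname{Ker}H_0$. Define
$$P(M)=\{m\in M^0:\ H_nm=I_nm=0\ \text{ for all }n>0\},$$
$$R(M)=P(M)\Big/\sum_{n<0}\bigl(H_nP(M)+I_nP(M)\bigr).\tag{2.1.1}$$
The operators $I_0$ and $Q_0$ act on $R(M)$ and anticommute there.

These definitions involve only $H$ and $I$, which do not depend on coordinates. The fields $J,Q$ are needed only in the proofs.

**2.2. Lemma.** *Let $M''\subset M^0$ be the subspace killed by all modes of positive index. The natural maps*
$$M''\to R(M),\qquad U(\mathfrak n_-)\otimes M''\to M^0$$
*are bijective, and the functor $M\mapsto M''$ is exact.*

**Proof.** We split $\mathfrak g$ into two bosons and a pair of symplectic fermions, as in [CR]. We use the standard fact that a module with weights bounded below, over a nondegenerate Heisenberg or Clifford algebra, is functorially the tensor product of the Fock module and its space of vacuum vectors.

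Put $J'_n=J_n-\frac N{2k}H_n$. The $J'_n$ commute with each other, and $[J'_m,H_n]=km\,\delta_{m,-n}$. Therefore
$$M^0=\mathbb C[H_n,J'_n]_{n<0}\otimes M',\tag{2.2.1}$$
where $M'$ is the common kernel of the $H_n,J_n$ with $n>0$. The common kernel of the $H_n$, $n>0$, is $P_1=\mathbb C[H_n]_{n<0}\otimes M'$.

Consider
$$e(z)=\exp\Bigl(-\sum_{n\ne0}\frac{H_n}{kn}z^{-n}\Bigr),\qquad\tilde I(z)=e(z)I(z),\qquad\tilde Q(z)=e(z)^{-1}Q(z).$$
These are well-defined fields, because the $H_n$ commute with each other and with $I(z),Q(z)$. For $m\ne0$ we have $[J_m,e(z)]=z^me(z)$. So $\tilde I(z)$ and $\tilde Q(z)$ commute with all $H_m,J_m$, $m\ne0$, and they preserve $M'$.

Identify $M'$ with $P_1/\sum_{n<0}H_nP_1$. On this quotient every $H_n$ acts by zero. Hence $\tilde I_n,\tilde Q_n$ act on it as $I_n,Q_n$, and (1.3.1) becomes the Clifford relation $[\tilde Q_m,\tilde I_n]=km\,\delta_{m,-n}$.

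On $P_1$ the series $e(z)$ acts as a power series in $z$ with constant term $1$. So a vector of $P_1$ is killed by all $\tilde I_n$, $n>0$, if and only if it is killed by all $I_n$, $n>0$. The same holds for $Q$. Thus the vacuum space of our Clifford algebra is $M''$, and
$$M'=\Lambda(\tilde I_n,\tilde Q_n)_{n<0}\otimes M'',\qquad P(M)=\mathbb C[H_n]_{n<0}\otimes\Lambda(\tilde I_n)_{n<0}\otimes M''.\tag{2.2.2}$$
This proves the exactness and the first bijection.

The space $M''$ is a union of finite dimensional graded subspaces $F$ stable under the zero modes. For such an $F$, the space $U(\mathfrak n_-)F$ is a $\mathfrak g$-submodule. It therefore contains
$$\mathbb C[H_n,J'_n]_{n<0}\otimes\Lambda(\tilde I_n,\tilde Q_n)_{n<0}\otimes F.$$
The latter space has the same graded dimension as $U(\mathfrak n_-)\otimes F$. Hence $U(\mathfrak n_-)\otimes F$ maps isomorphically onto it. Taking the union over $F$ gives the second bijection. $\square$

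In particular $R$ is exact. If the weight spaces of $M^0$ are finite dimensional, then
$$\operatorname{ch}M^0=\Phi\cdot\operatorname{ch}R(M),\qquad\Phi=\prod_{n\ge1}\frac{(1+yq^n)(1+y^{-1}q^n)}{(1-q^n)^2}.\tag{2.2.3}$$

**2.3.** We introduce four more spaces:

- $B(M)$ is the kernel of $I_0$ on $R(M)$;
- $E(M)$ is the image of $I_0$ on $R(M)$;
- $C(M)$ is the kernel of $I_0$ on $P(M)$;
- $T(M)$ is the cohomology of $I_0$ on the whole of $M$.

**Lemma.** *We have $B(M)=C(M)/\sum_{n<0}(H_nC(M)+I_nC(M))$. The inclusion $C(M)\subset M$ induces an exact sequence*
$$0\to E(M)\to B(M)\to T(M)\to0.\tag{2.3.1}$$

**Proof.** By 2.2, the space $P(M)$ is freely generated from $M''$ by the $H_n,I_n$ with $n<0$. These supercommute with $I_0$. This gives the first assertion.

We have $[I_0,Q_n]=H_n$ and $[I_0,J_n]=I_n$ for all $n$. So the map $B(M)\to T(M)$ is well defined, and $T(M)=T(M^0)$. The same formulas show that $\operatorname{ad}I_0$ is acyclic on $\mathfrak n_-$, so its cohomology on $U(\mathfrak n_-)$ is $\mathbb C$. By 2.2 and the Künneth formula, $M''\subset M^0$ is a quasi-isomorphism for $I_0$. This is (2.3.1). $\square$

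If $M=\Omega^{ch}(W)$, then $C(M)$ is the commutant of $H$ and $I$, and these two elements are central in it. So $B(M)$ is a vertex algebra, and $B(M)\to T(M)$ is a morphism of vertex algebras.

**2.4.** Let $\sigma$ be a variable of cohomological degree $1$, charge $1$ and weight $0$. Signs are determined by the sum of degree and charge, so $\sigma$ is even. Define the complex
$$K(M)=\bigl(R(M)[\sigma],\ \sigma I_0\bigr).$$
The functor $K$ is exact. By 2.3,
$$H^0K(M)=B(M),\qquad H^iK(M)=\sigma^i\,T(M)\quad(i>0).\tag{2.4.1}$$
The $\sigma$-torsion of $H^*K(M)$ is $E(M)$, and it is killed by $\sigma$. The quotient by it is $T(M)[\sigma]$.

### § 3. Free orbits and fixed points

**3.1. Lemma.** *Let $V\to U$ be a trivializable principal $\mathbb C^*$-bundle over a smooth affine variety, and let $M=\Omega^{ch}(V)$. Then $I_0$ is exact on $R(M)$, and there is a canonical isomorphism of vertex algebras $B(M)=\Omega^{ch}(U)$.*

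**Proof.** Choose a trivialization. Then $M=\Omega^{ch}(U)\otimes\Omega^{ch}(\mathbb C^*)$, and $H,I$ belong to the second factor. For that factor $k=1$. By (1.1.1) its grade $0$ part has character $(1+y)\Phi$.

By (2.2.3), the space $R(\Omega^{ch}(\mathbb C^*))$ has the basis $1,\ dx/x$, where $x$ is the coordinate. Since $I_0(dx/x)=1$, the operator $I_0$ is exact. Also $\alpha\mapsto\alpha\otimes1$ is an isomorphism $\Omega^{ch}(U)\to B(M)$.

This isomorphism commutes with $Q_0$ and is the pull-back on functions. By 1.2 it does not depend on the trivialization. $\square$

**3.2. Lemma.** *Let $W$ be affine with homogeneous étale coordinates, and let $Z$ be the fixed locus. There is an isomorphism of vertex algebras $T(\Omega^{ch}(W))=\Omega^{ch}(Z)$ which does not depend on the coordinates.*

**Proof.** In terms of (1.1.1),
$$I_0=\sum_iw_i\Bigl(\sum_{n\le0}b^i_n\frac{\partial}{\partial\phi^i_n}-\sum_{n<0}\psi^i_n\frac{\partial}{\partial a^i_n}\Bigr).\tag{3.2.1}$$
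This is a Koszul differential, and the $b^i$ with $w_i\ne0$ form a regular sequence defining $Z$. So the cohomology is $\mathcal O(Z)$ tensored with the modes of the coordinates of grade $0$. This space is $\Omega^{ch}(Z)$.

To identify the products, take the subalgebra generated by $\mathcal O(W)$ and by the $a^i,\phi^i,\psi^i$ with $w_i=0$. It consists of cocycles. The $b^i$ with $w_i\ne0$ are central in it, and they are coboundaries. The quotient by the ideal they generate is the vertex algebra $\Omega^{ch}(Z)$, and it maps isomorphically onto the cohomology.

In weight $0$ the isomorphism is the restriction of forms to $Z$. It commutes with $Q_0$, which acts on $T$ through the grade $0$ part; this is checked on generators. By 1.2 it does not depend on the coordinates. $\square$

## Part II: Calculation of the direct images

### § 1. Walls

**1.1.** A *wall of type $(r,s)$* consists of a smooth variety $W$ with an action of $\mathbb C^*$, and an invariant affine morphism $\rho:W\to Y$ such that $\mathcal O_Y=(\rho_*\mathcal O_W)^{\mathbb C^*}$. We require the following.

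(a) The fixed locus $Z$ is connected, and the action is free outside $Z$.

(b) The conormal bundle of $Z$ has grade $1$ with multiplicity $r$, grade $-1$ with multiplicity $s$, and no other grades.

*We always assume that $r>s\ge0$.*

The map $\rho$ embeds $Z$ into $Y$, and we regard sheaves on $Z$ as sheaves on $Y$.

Let $S_+\subset W$ be the zero locus of all functions of positive grade, and $S_-$ that of all functions of negative grade. By the theorem of Białynicki-Birula these are affine space bundles over $Z$, of codimensions $r$ and $s$. Put
$$W_\pm=W-S_\pm,\qquad X_\pm=W_\pm/\mathbb C^*,\qquad\pi_\pm:X_\pm\to Y.$$
The maps $W_\pm\to X_\pm$ are principal bundles. The maps $\pi_\pm$ are projective, and they are isomorphisms over $Y-Z$. Their fibres over $Z$ are $\mathbb P^{r-1}$ and $\mathbb P^{s-1}$.

**1.2. Examples.** (a) Let $W$ be a vector bundle of rank $r$ over $Y=Z$. Then $s=0$, the variety $X_+$ is the associated projective bundle, and $X_-$ is empty.

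(b) Let $Z\subset X$ be smooth of codimension $r\ge2$, with ideal $\mathcal I$. Let $W=\operatorname{Spec}_X\bigoplus_{n\in\mathbb Z}\mathcal I^n$, where $\mathcal I^n=\mathcal O_X$ for $n\le0$. Then $s=1$, $X_-=Y=X$, and $X_+$ is the blow-up of $Z$.

(c) For $s\ge2$ the map $X_+\dashrightarrow X_-$ is a standard flip.

**1.3.** Fix a point of $Z$. Choose homogeneous functions
$$\xi^1,\dots,\xi^d;\qquad x^1,\dots,x^r;\qquad p^1,\dots,p^s,$$
of grades $0$, $1$, $-1$ respectively, whose differentials form a basis at this point.

A closed invariant subset of $W$ which misses our point has a closed image in $Y$ which also misses it. So after shrinking $Y$ to an affine neighbourhood, our functions are étale coordinates on $W$, and $S_+=\{x=0\}$, $S_-=\{p=0\}$. We call such coordinates *adapted*. For them $k=r-s\ne0$.

Over $Y-Z$ the variety $W$ is locally $Y\times\mathbb C^*$, and it has homogeneous coordinates with $k=1$. Thus Part I applies locally everywhere on $Y$.

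Put $\mathcal V=\rho_*\Omega^{ch}_W$. All the $\mathcal V$-modules below are subquotients of finite sums of sheaves $\rho_*\Omega^{ch}_V$, with $V\subset W$ open and invariant. Their stalks are admissible. The functors $R,B,E,C,T,K$ and the sequence (I.2.3.1) do not involve coordinates, so they are defined on such sheaves. The functors $R$ and $K$ are exact. By I.3.2,
$$T(\mathcal V)=\Omega^{ch}_Z.\tag{1.3.1}$$

**1.4.** In adapted coordinates, let $W_0=Z\times\mathbb A^{r+s}$, and let $\mathfrak a$ denote the ideal generated by the products $x^ip^j$.

Both $W$ and $W_0$ are étale over $\operatorname{Spec}\mathbb C[\xi,x,p]$. In both, $\mathfrak a$ defines the scheme $(Z\times\mathbb A^r)\cup_Z(Z\times\mathbb A^s)$. An étale morphism extends uniquely over a nilpotent thickening. So there are compatible graded isomorphisms
$$\mathcal O(W)/\mathfrak a^l=\mathcal O(W_0)/\mathfrak a^l\qquad(l\ge1).\tag{1.4.1}$$

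### § 2. Local cohomology and spectral flow

**2.1.** Consider the $\mathcal V$-modules
$$\mathcal M_+=\rho_*\mathcal H^r_{S_+}(\Omega^{ch}_W),\qquad\mathcal M_-=\rho_*\mathcal H^s_{S_-}(\Omega^{ch}_W).$$
In adapted coordinates they are obtained from (I.1.1.1) by replacing $\mathcal O(W)$ with its local cohomology. In particular, the local cohomology of $\Omega^{ch}_W$ in all other degrees is zero.

These modules are supported on $Z$. They have canonical sections, the fundamental classes of $S_\pm$:
$$v_+=\frac{dx^1\wedge\dots\wedge dx^r}{x^1\cdots x^r},\qquad v_-=\frac{dp^1\wedge\dots\wedge dp^s}{p^1\cdots p^s}.$$
Both sections have weight $0$ and grade $0$, and are killed by $Q_0$. Their charges are $r$ and $s$. If $s=0$ then $\mathcal M_-=\mathcal V$ and $v_-=1$.

Each element of the local cohomology of $\mathcal O(W)$ is killed by a power of $\mathfrak a$. So (1.4.1) gives, locally,
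$$\mathcal M_\pm=\Omega^{ch}_Z\otimes F_\pm.\tag{2.1.1}$$
Here $F_\pm$ is the Fock module generated from $v_\pm$ by the modes of $x,p$ and of their partners $\phi,a,\psi$. The modes which kill the generators are listed below.

| | $x_n,\ \phi^x_n$ | $a^x_n,\ \psi^x_n$ | $p_n,\ \phi^p_n$ | $a^p_n,\ \psi^p_n$ |
|---|---|---|---|---|
| $v_+$ | $n\ge0$ | $n\ge1$ | $n\ge1$ | $n\ge0$ |
| $v_-$ | $n\ge1$ | $n\ge0$ | $n\ge0$ | $n\ge1$ |

The remaining modes act freely. On $F_\pm$ the operator $I_0$ is a Koszul differential, as in (I.3.2.1), and its cohomology is $\mathbb Cv_\pm$. Hence
$$T(\mathcal M_\pm)=\Omega^{ch}_Z\cdot v_\pm.\tag{2.1.2}$$

**2.2.** The two rows of the table differ by a shift of indices. To express this without coordinates we use Li's operator [L],
$$\Delta(z)=z^{H_0}\exp\Bigl(\sum_{n\ge1}\frac{(-1)^{n-1}}{n}H_nz^{-n}\Bigr).$$

**Lemma.** *There is a unique isomorphism of sheaves $\kappa:\mathcal M_+\to\mathcal M_-$ such that $\kappa(v_+)=v_-$ and*
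$$\kappa\circ\alpha(z)=(\Delta(z)\alpha)(z)\circ\kappa\qquad(\alpha\in\mathcal V).\tag{2.2.1}$$
*It lowers the charge by $r-s$. On the grade $0$ part it preserves the conformal weight.*

**Proof.** Uniqueness holds because $v_+$ generates $\mathcal M_+$. So it suffices to construct $\kappa$ locally, in adapted coordinates.

The fields $x,\phi^x,a^p,\psi^p$ have grade $e=1$, and the fields $p,\phi^p,a^x,\psi^x$ have grade $e=-1$. The substitution $g_n\mapsto g_{n+e}$ is an automorphism of the algebra of their modes. It takes the first row of the table to the second. So it defines an isomorphism $F_+\to F_-$ with $v_+\mapsto v_-$. Let $\kappa$ be its tensor product with the identity of $\Omega^{ch}_Z$. The assertions about charge and weight are clear from this description.

By construction,
$$\kappa\circ g(z)=z^e\,g(z)\circ\kappa\tag{2.2.2}$$
whenever $g$ has grade $e$ and is one of the $a^i,\phi^i,\psi^i$, or a function on $W_0$.

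The same holds for a homogeneous function $g$ on $W$. Indeed, by the Taylor formula, a given mode of $g(z)$ applied to a given vector involves only finitely many derivatives of $g$. The result therefore depends only on $g$ modulo some $\mathfrak a^l$, and we can apply (1.4.1).

Thus (2.2.2) holds for a set of generators of $\mathcal V$. Each of them satisfies $[H_n,g(z)]=e\,z^ng(z)$. Take generators $g_1,\dots,g_m$ of grades $e_1,\dots,e_m$, and form the generating series
$$\alpha=g_1(z_1)\cdots g_m(z_m)|0\rangle.$$
By associativity, $\alpha(z)=g_1(z+z_1)\cdots g_m(z+z_m)$, once both sides are multiplied by a high power of $\prod_{i<j}(z_i-z_j)$. Therefore
$$\kappa\circ\alpha(z)=\prod_i(z+z_i)^{e_i}\,\alpha(z)\circ\kappa.$$
On the other hand $H_n\alpha=(\sum e_iz_i^n)\,\alpha$ for $n\ge0$, so that $\Delta(z)\alpha=\prod(z+z_i)^{e_i}\alpha$. The coefficients of the series $\alpha$ span $\mathcal V$. This proves (2.2.1). $\square$

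**2.3.** If $\alpha\in C(\mathcal V)$ then $\Delta(z)\alpha=\alpha$. So $\kappa$ commutes with the action of $C(\mathcal V)$, and in particular with all $H_n$ and $I_n$. It therefore induces isomorphisms
$$K(\mathcal M_+)\cong K(\mathcal M_-)\langle r-s\rangle,\qquad E(\mathcal M_+)\cong E(\mathcal M_-)\langle r-s\rangle.\tag{2.3.1}$$

### § 3. The main theorem

**3.1. Lemma.** *In the derived category of sheaves of dg $\mathbb C[\sigma]$-modules on $Y$ there are distinguished triangles*
$$K(\mathcal M_+)[-r]\xrightarrow{\,g_+\,}K(\mathcal V)\to R\pi_{+*}\Omega^{ch}_{X_+},\qquad K(\mathcal M_-)[-s]\xrightarrow{\,g_-\,}K(\mathcal V)\to R\pi_{-*}\Omega^{ch}_{X_-}.\tag{3.1.1}$$
*After rescaling $g_\pm$ by nonzero constants, the maps they induce on cohomology sheaves modulo $\sigma$-torsion are*
$$g_+(\alpha v_+)=\sigma^r\alpha,\qquad g_-(\alpha v_-)=\sigma^s\alpha\qquad(\alpha\in\Omega^{ch}_Z[\sigma]).\tag{3.1.2}$$

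**Proof.** We treat $X_+$; the other case is the same.

Choose a finite affine covering of $X_+$ over which $W_+$ is trivial. Its preimage is an invariant affine covering of $W_+$. Let $\mathcal C$ be the direct image on $Y$ of the Čech complex of $\Omega^{ch}_{W_+}$ for this covering.

The cone of $\mathcal V\to\mathcal C$ computes the local cohomology along $S_+$, shifted by one. By 2.1 its only cohomology sheaf is $\mathcal M_+$, in degree $r-1$. So we have a triangle of bounded complexes of $\mathcal V$-modules
$$\mathcal M_+[-r]\to\mathcal V\to\mathcal C.$$
Apply the exact functor $K$. By I.3.1, the inclusion $B(\mathcal C)\to K(\mathcal C)$ is a quasi-isomorphism, and $B(\mathcal C)$ is the direct image of the Čech complex of $\Omega^{ch}_{X_+}$. This gives the triangle (3.1.1).

By I.3.1 again, $K(\mathcal C)[\sigma^{-1}]$ is acyclic. So $g_+$ becomes an isomorphism when $\sigma$ is inverted. On cohomology sheaves it commutes with $Q_0$ and with the action of $C(\mathcal V)$. This algebra maps onto $\Omega^{ch}_Z$, by I.2.3 and (1.3.1).

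By (2.1.2) it remains to find $g_+(v_+)$. For reasons of weight and charge it equals $c\,\sigma^r$, where $c$ is a function on $Z$. Since $Q_0v_+=0$, this function is constant. It is nonzero because $g_+$ becomes an isomorphism. $\square$

**3.2.** Put
$$\mathcal E=E(\mathcal M_-),\qquad\mathcal A^0=B(\mathcal V),\qquad\mathcal A^i=\Omega^{ch}_Z\langle i\rangle\quad(i>0).$$
Thus $\mathcal A^0$ is the commutant of $H,I$ in $\rho_*\Omega^{ch}_W$, divided by the ideal which they generate.

**Theorem.** *Consider a wall of type $(r,s)$ with $r>s$.*

(a) *We have $R^i\pi_{+*}\Omega^{ch}_{X_+}=\mathcal A^i$ for $0\le i<r-1$. The direct images of degree $\ge r$ vanish. There is an exact sequence*
$$0\to\mathcal A^{r-1}\to R^{r-1}\pi_{+*}\Omega^{ch}_{X_+}\to\mathcal E\langle r-s\rangle\to0.\tag{3.2.1}$$

(b) *Let $s>0$. Then $R^i\pi_{-*}\Omega^{ch}_{X_-}=\mathcal A^i$ for $0\le i<s-1$. The direct images of degree $\ge s$ vanish. There is an exact sequence*
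$$0\to\mathcal A^{s-1}\to R^{s-1}\pi_{-*}\Omega^{ch}_{X_-}\to\mathcal E\to0.\tag{3.2.2}$$

(c) *There is a surjective morphism of sheaves of vertex algebras $\mathcal A^0\to\Omega^{ch}_Z$. If $s=0$, its kernel is $\mathcal E$.*

*All these maps preserve conformal weight and fermionic charge. The maps $\mathcal A^0\to\pi_{\pm*}\Omega^{ch}_{X_\pm}$ are morphisms of vertex algebras.*

**Proof.** By (I.2.4.1) and (1.3.1), the cohomology sheaves of $K(\mathcal V)$ are the $\mathcal A^i$. Consider
$$g_+:\ H^jK(\mathcal M_+)\to\mathcal A^{j+r}\qquad(j\ge0).$$
Since $r>0$, the target contains no $\sigma$-torsion. By (3.1.2) and (I.2.3.1), this map is bijective for $j>0$. For $j=0$ it is surjective with kernel $E(\mathcal M_+)$.

The long exact sequence of the first triangle (3.1.1) now gives (a), with $E(\mathcal M_+)$ as the last term of (3.2.1). By (2.3.1) this term is $\mathcal E\langle r-s\rangle$.

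The second triangle gives (b) in the same way. Part (c) is the sequence (I.2.3.1) for $\mathcal V$. The last assertion follows from I.3.1. $\square$

**3.3.** For Example 1.2(b) we obtain the statement of the introduction. Part (c) supplies a substitute for the missing restriction map from $\Omega^{ch}_X$ to $\Omega^{ch}_Z$, namely a diagram of sheaves of vertex algebras
$$\Omega^{ch}_X\hookleftarrow\pi_*\Omega^{ch}_{\tilde X}\twoheadrightarrow\Omega^{ch}_Z.$$

For a projective bundle $\pi:X_+\to Z$ with fibre $\mathbb P^{r-1}$, $r\ge2$, the intermediate direct images are again the $\Omega^{ch}_Z\langle i\rangle$. The extreme ones fit into
$$0\to\mathcal E\to\pi_*\Omega^{ch}_{X_+}\to\Omega^{ch}_Z\to0,\qquad0\to\Omega^{ch}_Z\langle r-1\rangle\to R^{r-1}\pi_*\Omega^{ch}_{X_+}\to\mathcal E\langle r\rangle\to0.$$

## Part III: A deformation, and examples

### § 1. Cancellation of $\mathcal E$

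**1.1.** Put $k=r-s$. This is the degree of $c_1(X_+)$ on a line in a fibre of $\pi_+$. Let $t$ be a variable of cohomological degree $k$, charge $k$ and weight $0$. It has the bidegree of the quantum parameter of such a line.

By (II.2.3.1), the two maps of (II.3.1.1) have the same source up to a shift. So we can form the complex of $\mathbb C[\sigma,t]$-modules
$$\mathcal D=\operatorname{Cone}\Bigl(g_+-t\,g_-\kappa:\ K(\mathcal M_+)[-r]\otimes\mathbb C[t]\longrightarrow K(\mathcal V)\otimes\mathbb C[t]\Bigr).$$
Its derived fibre at $t=0$ is $R\pi_{+*}\Omega^{ch}_{X_+}$.

**1.2. Theorem.** *There is an isomorphism of graded sheaves of $\mathbb C[t^{\pm1}]$-modules*
$$\mathcal H^*(\mathcal D)[t^{-1}]\ \cong\ \bigl(R^*\pi_{-*}\Omega^{ch}_{X_-}\bigr)[t^{\pm1}]\ \oplus\ \Omega^{ch}_Z[\sigma,t^{\pm1}]/(\sigma^k-t).\tag{1.2.1}$$

For a blow-up the right hand side consists of $\Omega^{ch}_X$ and $r-1$ copies of $\Omega^{ch}_Z$. For a projective bundle it consists of $r$ copies of $\Omega^{ch}_Z$.

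**Proof.** We invert $t$ throughout. Write $\mathbf A=\bigoplus_i\mathcal A^i[t^{\pm1}]$, and let $\gamma$ be the map induced by $g_+-tg_-\kappa$ on cohomology sheaves. By (II.3.1.2), modulo $\sigma$-torsion $\gamma$ is the multiplication by $\sigma^s(\sigma^k-t)$ on $\Omega^{ch}_Z[\sigma,t^{\pm1}]$. This multiplication is injective.

Let $s=0$. Then $g_-$ is the identity, and $g_+$ kills the $\sigma$-torsion. So $\gamma$ acts on the torsion as $-t\kappa$, and maps it isomorphically onto the torsion of $\mathbf A$. This gives (1.2.1).

Let $s>0$. Now $\gamma$ kills the torsion, and we get an exact sequence
$$0\to\mathbf A/\sigma^s(\sigma^k-t)\mathbf A\to\mathcal H^*(\mathcal D)\to E(\mathcal M_+)[t^{\pm1}]\to0.$$
The middle term is killed by $\sigma^{s+1}(\sigma^k-t)$, and the two factors generate the unit ideal. So it is the direct sum of
$$\mathbf A/(\sigma^k-t)\mathbf A=\Omega^{ch}_Z[\sigma,t^{\pm1}]/(\sigma^k-t)$$
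and a summand $\mathcal N$ on which $\sigma$ is nilpotent. The latter fits into
$$0\to\bigoplus_{i<s}\mathcal A^i[t^{\pm1}]\to\mathcal N\to E(\mathcal M_+)[t^{\pm1}]\to0.\tag{1.2.2}$$

It remains to compare (1.2.2) with II.3.2(b). Let
$$\mathcal G=\operatorname{Cone}\bigl((g_+,g_-):K(\mathcal M_+)[-r]\oplus K(\mathcal M_-)[-s]\to K(\mathcal V)\bigr).$$
This is also the cone of a map $K(\mathcal M_+)[-r]\to R\pi_{-*}\Omega^{ch}_{X_-}$. The source of that map lies in degrees $\ge r>s$, and the target lies in degrees $<s$. Hence
$$\bigoplus_{i<s}\mathcal H^i(\mathcal G)=R^*\pi_{-*}\Omega^{ch}_{X_-}.$$

The map $(1,-t\kappa)$ and the identity of $K(\mathcal V)$ give a morphism $\mathcal D\to\mathcal G[t^{\pm1}]$. Pass to cohomology sheaves and project $\mathcal H^*(\mathcal G)$ onto the degrees $<s$. We obtain a map
$$\mathcal N\to\bigl(R^*\pi_{-*}\Omega^{ch}_{X_-}\bigr)[t^{\pm1}].$$
It is the identity on the subsheaf in (1.2.2), and it is $-t\kappa$ on the quotient. So it is an isomorphism. $\square$

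The theorem concerns cohomology sheaves. We do not claim that the first summand is $R\pi_{-*}\Omega^{ch}_{X_-}[t^{\pm1}]$ in the derived category.

### § 2. The character of $\mathcal E$

**2.1.** By (II.2.1.1), locally on $Z$ we have
$$\mathcal E\cong\Omega^{ch}_Z\otimes E_{r,s},\qquad E_{r,s}=E(F_-).$$
The space $E_{r,s}$ depends only on $r$ and $s$. Put
$$\chi(u)=\prod_{n\ge0}\frac{1+yuq^n}{1-uq^n}\ \prod_{n\ge1}\frac{1+y^{-1}u^{-1}q^n}{1-u^{-1}q^n}.$$
In what follows every denominator is expanded as a geometric series in the monomial it contains, and $\operatorname{CT}_u$ denotes the coefficient of $u^0$.

**Lemma.** *The weight spaces of $E_{r,s}$ are finite dimensional, and*
$$\operatorname{ch}E_{r,s}=\frac{y^s}{1+y}\Bigl(\Phi^{-1}\operatorname{CT}_u\bigl[\chi(u)^r\chi(q/u)^s\bigr]-1\Bigr).\tag{2.1.1}$$

**Proof.** Let $u$ count the grade. By the table in II.2.1, the character of $F_-$ is $y^s\chi(u)^r\chi(q/u)^s$. All the freely acting modes of weight $0$ have grade $+1$. So the weight spaces of $F_-^0$ are finite dimensional.

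We have $T(F_-)=\mathbb Cv_-$, and $I_0$ lowers the charge by one. So (I.2.3.1) gives
$$\operatorname{ch}R(F_-)=y^s+(1+y)\operatorname{ch}E_{r,s}.$$
Now apply (I.2.2.3). $\square$

The expansion of (2.1.1) begins with
$$\operatorname{ch}E_{r,s}=q\,y^{s-1}(1+y)\bigl((r+sy)(r+sy^{-1})-1\bigr)+O(q^2).\tag{2.1.2}$$
There is no constant term. So in weight $0$, Theorem II.3.2 reduces to the classical description of the direct images of differential forms.

**2.2. Example.** Let $Z$ be a point and $(r,s)=(N+1,0)$, so that $X_+=\mathbb P^N$. Theorem II.3.2 gives $H^i(\mathbb P^N;\Omega^{ch})=\mathbb C$ for $0<i<N$, which is [MS2], Theorem 2.5B. It also gives
$$H^0(\mathbb P^N;\Omega^{ch})=\mathbb C\oplus E_{N+1,0},\qquad H^N(\mathbb P^N;\Omega^{ch})=\mathbb C\langle N\rangle\oplus E_{N+1,0}\langle N+1\rangle.$$
So (2.1.1) determines the characters of both spaces. Replacing $\chi(u)^{N+1}$ by $\prod_i\chi(u\lambda_i)$ gives their characters under $GL_{N+1}$.

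For $N=1$ we find
$$\operatorname{ch}H^0=1+(1+y^{-1})(3q+9q^2)+O(q^3),$$
in agreement with the filtration by Weyl modules in [MS1], III.2.2.

**2.3. Example.** Let $\tilde X$ be the blow-up of a point on a variety $X$ of dimension $n\ge3$, and let $E=E_{n,1}$. Write $H^i_+(X)$ for the part of $H^i(X;\Omega^{ch}_X)$ of positive conformal weight.

In positive weight the intermediate direct images vanish, and $\mathcal E$ is a skyscraper sheaf. The Leray spectral sequence therefore gives $H^i_+(\tilde X)=H^i_+(X)$ for $2\le i\le n-2$, together with exact sequences
$$0\to H^0_+(\tilde X)\to H^0_+(X)\to E\to H^1_+(\tilde X)\to H^1_+(X)\to0,$$
$$0\to H^{n-1}_+(X)\to H^{n-1}_+(\tilde X)\to E\langle n-1\rangle\to H^n_+(X)\to H^n_+(\tilde X)\to0.$$
By (2.1.2), the component of $E$ of weight $1$ and charge $-1$ has dimension $n$. In this bidegree the first sequence is the familiar one which compares the vector fields and the deformations of $X$ and $\tilde X$.

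**2.4.** Finally, let $Y$ be complete. Put $\zeta=-y$ and
$$e(\mathcal F)=\sum_i(-1)^i\operatorname{ch}H^i(\mathcal F).$$
Up to normalization, $e(\Omega^{ch}_X)$ is the elliptic genus of $X$. Theorem II.3.2 gives
$$e(\Omega^{ch}_{X_+})-e(\Omega^{ch}_{X_-})=(\zeta^s+\dots+\zeta^{r-1})\,e(\Omega^{ch}_Z)+(-1)^s(1-\zeta^{k})\,e(\mathcal E).$$
The right hand side vanishes when $\zeta^k=1$, $\zeta\ne1$. For $s=1$ this recovers the invariance of the elliptic genus of level $N$ under blow-ups of codimension $\equiv1 \pmod N$, see [H].

## References

[B] L. Borisov, Vertex algebras and mirror symmetry, *Comm. Math. Phys.* **215** (2001), 517–557.

[BL] L. Borisov, A. Libgober, Elliptic genera of singular varieties, *Duke Math. J.* **116** (2003), 319–351.

[CR] T. Creutzig, P. Rønne, The $GL(1|1)$-symplectic fermion correspondence, *Nuclear Phys. B* **815** (2009), 95–124.

[GYY] Z. Gu, S. Yu, T. Y. Yu, Quantum cohomology of variations of GIT quotients and flips, arXiv:2508.15770.

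[H] G. Höhn, Komplexe elliptische Geschlechter und $S^1$-äquivariante Kobordismustheorie, Diplomarbeit, Bonn, 1991; arXiv:math/0405232.

[I] H. Iritani, Quantum cohomology of blowups, arXiv:2307.13555.

[L] H. Li, The physics superselection principle in vertex operator algebra theory, *J. Algebra* **196** (1997), 436–457.

[LL] B. Lian, A. Linshaw, Chiral equivariant cohomology I, *Adv. Math.* **209** (2007), 99–161.

[MS1] F. Malikov, V. Schechtman, Chiral de Rham complex. II, in: Differential topology, infinite-dimensional Lie algebras, and applications, *Amer. Math. Soc. Transl. Ser. 2* **194** (1999), 149–188.

[MS2] F. Malikov, V. Schechtman, Deformations of chiral algebras and quantum cohomology of toric varieties, arXiv:math/0001170.

[MSV] F. Malikov, V. Schechtman, A. Vaintrob, Chiral de Rham complex, *Comm. Math. Phys.* **204** (1999), 439–473.

[T] M. Thaddeus, Geometric invariant theory and flips, *J. Amer. Math. Soc.* **9** (1996), 691–723.
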